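\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\ci}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}

\title{Closed 6R Linkages\\ with Positive Genus or Zero Offsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the closed linkages with six revolute joints and no parallel adjacent axes that have a
non-rational configuration curve. They fall into seven families, each given by explicit equations in
the Denavit--Hartenberg parameters. The classification in the literature covers genus four and five.
For linkages with zero offsets we treat genus zero as well: apart from motions of degree at most
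three, one more family appears. Conversely, closed linkages in these families are mobile; for four of
the eight families we prove this under a general position assumption.
\end{abstract}

\section*{Introduction}

Six rigid bodies joined in a cycle by six hinges form a closed 6R linkage. Its six joint angles are
subject to six equations, so in general it cannot move. Many special 6R linkages move nevertheless.
The corresponding loops with four and five hinges are all known \cite{delassus,karger}. Finding all
those with six hinges is one of the main open problems of theoretical kinematics \cite{survey,mair}.

The configurations of a linkage with one degree of freedom form an algebraic curve, and its genus
gives a natural way to divide the problem. Curves of genus zero are parametrized by motion
polynomials, and the factorization of these polynomials is a general method for producing them
\cite{factor}. At the other end, Heged\"us, Li, Schicho and Schr\"ocker \cite{bonds2} used the theory
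of bonds \cite{bonds1} to show that the genus is at most five, and they classified the linkages of
genus four and five. The range in between contains Bricard's line symmetric and plane symmetric
linkages and Wohlhart's partially symmetric linkage. Li and Schicho \cite{quad} used the quad
polynomials of \cite{bonds2} to attach necessary equations to every bond diagram, and observed that
these equations are sufficient in some cases but not in others. Selig and Li \cite{seligli} studied
loops made of two Bennett chains by intersecting three quadrics.

Our main result, Theorem~\ref{thm:genus} in Section~\ref{sec:genus}, covers every positive genus. It
states that a linkage with a non-rational motion belongs to one of seven families. In
Section~\ref{sec:mobile} we prove the converse: the equations of the families imply mobility. In
Section~\ref{sec:zero} we extend the classification to all genera for linkages with zero offsets
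(Theorem~\ref{thm:zero}) and simplify the equations for them. This class contains Bricard's orthogonal
linkage and both new families of \cite{bonds2}. It is the counterpart of the class with zero
distances, which Bricard treated in his work on flexible octahedra \cite{bricard}.

The basic tool, in Section~\ref{sec:quad}, is a sharpening of the bond inequality of
\cite{bonds2,quad} in which the spurious roots caused by Bennett conditions are removed. For a
non-rational motion it usually forces so many solutions at infinity that they exhaust the B\'ezout
number. The cases where it does not are settled by linear algebra and by a parity argument on real
elliptic curves. No computer algebra is needed.

We do not solve the whole classification problem. As in \cite{bonds2,quad}, adjacent axes are assumed
not to be parallel. Rational motions of linkages with nonzero offsets are not classified, and we do
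not decompose the families into irreducible components.

\section{Preliminary Definitions} \label{sec:prelim}

This section puts the closure equation into matrix form and describes the poses that three
consecutive joints can reach.

Let $\D:=\C[\eps]/(\eps^2)$. The \emph{slope} of $u+\eps v\in\D$ is $v/u$, and we set
$[u+\eps v]_w:=v-wu$. We identify the complex dual quaternions with the $2\times2$ matrices over $\D$,
with rows and columns indexed by $+$ and $-$. The quaternion conjugate of $G$ is its adjugate $G^*$,
and its norm is $\det G$. The real dual quaternions are those with $G_{--}=\overline{G_{++}}$ and
$G_{-+}=-\overline{G_{+-}}$. Nonzero matrices modulo $\C^*$ form $\P^7$, and $\equiv$ denotes equality
there. The dual part of $\det$ defines the Study quadric $S$. The primal part is denoted by $N$, and
points with $N=0$ are called \emph{null}.

Joints are numbered modulo 6. Let $\phi_i\in(0,\pi)$ and $d_i$ be the angle and the signed distance
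between the oriented axes $i$ and $i+1$, and let $s_i$ be the offset along axis $i$. Following
\cite{bonds2}, we put
\[ c_i:=\cos\phi_i,\qquad b_i:=d_i/\sin\phi_i,\qquad f_i:=b_ic_i . \]
Reversing axis $i$ changes the signs of $b_{i-1},c_{i-1},b_i,c_i,s_i$. All statements on parameters
are meant up to such reversals and up to renumbering along the cycle, in either direction.

Let $A_i$ be the real rotation matrix with angle $\phi_i/2$; none of its entries is zero. The $i$-th
link and the $i$-th joint are represented by
\[ (B_i)_{\sigma\tau}:=(A_i)_{\sigma\tau}\bigl(1+\eps(f_i-\sigma\tau b_i+\ci\sigma s_i)\bigr),
   \qquad Z_i:=\diag(x_i,y_i) . \]
Here $z_i:=x_i/y_i$ equals $e^{\ci\theta_i}$ for the joint angle $\theta_i$. We have $\det B_i=1$, and
we write $N_i:=x_iy_i$. After rescaling $\eps$ by a factor 2, the closure equation of \cite{quad} reads
\begin{equation} \label{eq:closure}
  Z_1B_1Z_2B_2\cdots Z_6B_6\equiv1 .
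\end{equation}
Its solutions in $(\C^*)^6$ form the \emph{configuration set} $K$. A configuration is \emph{real} if
all $|z_i|=1$. Our linkages are always \emph{closed}, which means that they have a real configuration.
A linkage is \emph{mobile} if $K$ is infinite.

A \emph{motion} is a one-dimensional irreducible component of $K$ with infinitely many real points on
which no $z_i$ is constant. (If some $z_i$ is constant, one is dealing with a shorter loop.) We
identify a motion with its closure in $(\P^1)^6$. For a motion or a union of motions, $n_i$ denotes
the degree of the function $z_i$. A non-rational motion has $n_i\ge2$ for all $i$.

We abbreviate
\[ T_i:=B_{i-1}Z_iB_i,\qquad M_i:=B_iZ_{i+1}B_{i+1}Z_{i+2}B_{i+2},\qquad G_i:=Z_{i-1}M_{i-1}, \]
so that \eqref{eq:closure} is equivalent to $G_2\equiv G_5^*$. The image of a motion under $G_2$ is
its \emph{coupler curve}. Joint $i$ is called a \emph{centre} if $s_i=0$ and $b_{i-1}^2=b_i^2$. The
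centre is \emph{spherical} if $b_i=0$, in which case the axes $i-1,i,i+1$ are concurrent. Otherwise it
is a \emph{Bennett centre}.

The following facts are essentially known \cite{bonds2,mair}.

\begin{lem} \label{lem:coupling}
(a) If joint 2 is not a centre, then no entry of $T_2$ ever vanishes, and $G_2$ is a Segre embedding
of $(\P^1)^3$ onto a threefold $X_2\subset S$.

(b) If joint 2 is a Bennett centre, then the image of $G_2$ spans a 5-space $L_2$ and is dense in a
complete intersection $X_2$ of $S$ and a second quadric in $L_2$. A point $G\in L_2$ lies on $X_2$ if
$GB_3^*$ has a zero row or a zero column. The map $G_2$ is birational, and all real points of $X_2$
come from real parameters. It is an isomorphism over the image of every point with $N_2=0\ne N_1N_3$,
and of every real point at which the axes 1 and 3 are distinct.
\end{lem}

\begin{proof}
The entry $(T_2)_{\sigma\tau}$ is a linear form in $x_2,y_2$. Its coefficients are units whose slopes
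differ by $2(\ci s_2-\sigma b_1-\tau b_2)$. If this number is not zero, the entry is a linear
isomorphism $\C^2\to\D$. Since $G_2B_3^*=Z_1T_2Z_3$, this proves (a).

In (b) we may assume $b_1=-b_2$. The off-diagonal entries are still isomorphisms. The diagonal entries
are $(1+\eps\kappa_\sigma)a_\sigma$, where $\kappa_\sigma:=f_1+f_2+\ci\sigma s_1$ and $a_\sigma$ is a
complex linear form with two nonzero coefficients. So $L_2$ is defined by the two conjugate forms
\begin{equation} \label{eq:ell}
  \ell_\sigma(G):=[(GB_3^*)_{\sigma\sigma}]_{\kappa_\sigma} ,
\end{equation}
and it has coordinates $g_+=x_1x_3a_+$, $g_-=y_1y_3a_-$, $u=x_1y_3(x_2,y_2)$, $v=y_1x_3(x_2,y_2)$.
Define $X_2$ by $u\wedge v=0$ and $g_+g_-=a_+(u)a_-(v)$. The restriction of $S$ to $L_2$ is a nonzero
member of this pencil. Over $g_+g_-\ne0$ the parameters are regular functions of the coordinates.
At a real point of $X_2$, the first equation says that $z_2$ is a real parameter, and the second
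allows us to choose real parameters $z_1,z_3$. Finally, $g_+g_-$ vanishes for real parameters only if
$T_2$ is antidiagonal, that is, if the axes 1 and 3 coincide.
\end{proof}

The varieties $X_i$ and $L_i$ are defined by shifting indices. The map $M_1Z_4$ parametrizes
$X_3':=B_1X_3B_4^*$.

\section{Bonds and Reduced Quad Polynomials} \label{sec:quad}

In this section we bound the degrees $n_i$ in terms of the Denavit--Hartenberg parameters. We assume
that there is no spherical centre and that no two centres are adjacent.

For signs $\sigma,\tau$, the \emph{quad polynomial} is
\begin{multline*}
  Q_1^{\sigma\tau}(w):=(w-f_1+f_3-\ci\sigma s_1)^2+d_2^2+(s_2+\ci\sigma b_1)^2+(s_3+\ci\tau b_3)^2\\
  +2c_2(s_2+\ci\sigma b_1)(s_3+\ci\tau b_3) .
\end{multline*}
Up to scaling, this is the polynomial computed in \cite{quad}. The \emph{reduced quad polynomial}
$R_1^{\sigma\tau}$ is $Q_1^{\sigma\tau}$ if neither joint 2 nor joint 3 is a centre. If joint 2 is a
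centre with $b_1=\varepsilon b_2$, or joint 3 is a centre with $b_2=\varepsilon b_3$, it is $w-w_0$,
where respectively
\begin{align}
  w_0&=f_1+f_2-f_3+\varepsilon\sigma\tau b_3+\ci\sigma(s_1-\varepsilon s_3), \label{eq:root2}\\
  w_0&=f_1-f_2-f_3-\varepsilon\sigma\tau b_1+\ci(\sigma s_1+\varepsilon\tau s_2). \label{eq:root3}
\end{align}
Substitution shows that $R_1^{\sigma\tau}$ divides $Q_1^{\sigma\tau}$. We define $Q_k^{\sigma\tau}$
and $R_k^{\sigma\tau}$ by shifting indices, and we set
\[ \nu_k^\pm:=\deg\gcd(R_k^{\sigma\tau},R_{k+3}^{\tau\sigma})\ \text{ for }\sigma\tau=\pm,\qquad
   \nu_k:=\nu_k^++\nu_k^-,\qquad \nu:=\nu_1+\nu_2+\nu_3 . \]
This makes sense because changing both signs conjugates the polynomials. Note that $\nu_{k+3}=\nu_k$.

Let $\Lambda_{\sigma\tau}\subset\P^7$ be the line of matrices supported at position $(\sigma,-\tau)$,
with the slope as coordinate $w$. Let $\Lambda'_{\sigma\tau}$ be the line of matrices supported at
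$(-\sigma,\tau)$, with minus the slope as coordinate $w$. The map $G\mapsto G^*$ takes
$\Lambda_{\sigma\tau}$ to $\Lambda_{\tau\sigma}$ and $\Lambda'_{\sigma\tau}$ to
$\Lambda'_{\tau\sigma}$, and it preserves $w$.

\begin{lem} \label{lem:lines}
If joint 2 is not a centre, then the scheme $X_2\cap\Lambda_{\sigma\tau}$ is defined by
$Q_1^{\sigma\tau}$. Otherwise $X_2$ and its span both meet the line in the reduced point
\eqref{eq:root2}. The same holds for joint 3, $X_3'$, $\Lambda'_{\sigma\tau}$ and \eqref{eq:root3}.
\end{lem}

\begin{proof}
For $G\in\Lambda_{\sigma\tau}$, only row $\sigma$ of $GB_3^*$ is nonzero, and its entry in column $k$
has slope $w_k:=w+f_3+k\tau b_3-\ci ks_3$. If joint 2 is not a centre, the equation of the Segre
variety is the resultant of the two linear forms $[(T_2)_{\sigma k}]_{w_k}$. Their coefficients,
indexed by $j=\pm$, are
\[ (A_1)_{\sigma j}(A_2)_{jk}\,(U+f_2-jkb_2+j\xi+k\eta), \]
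with $U:=f_1-f_3+\ci\sigma s_1-w$, $\xi:=\ci s_2-\sigma b_1$ and $\eta:=\ci s_3-\tau b_3$. Up to a
nonzero constant, the resultant is
\begin{multline*}
  \tfrac{1+c_2}{2}\bigl((U+f_2-b_2)^2-(\xi+\eta)^2\bigr)
  +\tfrac{1-c_2}{2}\bigl((U+f_2+b_2)^2-(\xi-\eta)^2\bigr)\\
  =U^2+d_2^2-\xi^2-\eta^2-2c_2\xi\eta=Q_1^{\sigma\tau}(w).
\end{multline*}
If joint 2 is a centre, then $G\in L_2$ means $w_k=f_1+f_2+\ci\sigma s_1$ for $k=-\varepsilon\sigma$.
This is \eqref{eq:root2}, and the point lies on $X_2$ by Lemma~\ref{lem:coupling}.

For $G\in\Lambda'_{\sigma\tau}$, the entry $(j,\tau)$ of $B_1^*G$ has slope
$-w+f_1+\sigma jb_1+\ci\sigma s_1$. Comparing it with $(T_3)_{j\tau}$ gives the same computation with
$U$ replaced by $-U$, or \eqref{eq:root3} in the case of a centre.
\end{proof}

The \emph{bonds} of a motion are its points at which some $N_i$ vanishes \cite{bonds1}. A bond with
$N_1=N_4=0$ has \emph{type} $(\sigma,\tau)$ if the nonzero entries of $Z_1$ and $Z_4$ have the indices
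$\sigma$ and $\tau$. The next lemma refines the bond inequality of \cite{bonds2} and
\cite[Theorem~2]{quad}. It allows singular and reducible curves.

\begin{lem} \label{lem:bonds}
Let $C$ be a union of motions, and suppose that joints 3 and 5 are not centres. Then $N_4$ divides
$N_1$ on $C$, and the part of type $(\sigma,\tau)$ of the divisor of $N_4$ has degree at most
$\nu_1^{\pm}$, where $\pm=\sigma\tau$. In particular, $n_4\le\nu_1$.
\end{lem}

\begin{proof}
Write $M:=M_1$ and $W:=M_4^*$. By Lemma~\ref{lem:coupling}, $WZ_4^*=G_5^*$ and $MZ_4$ vanish nowhere.
So locally on $C$ there are regular functions $u,v$ with
\begin{equation} \label{eq:uv}
  Z_1M=u\,WZ_4^*,\qquad Z_1^*W=v\,MZ_4 .
\end{equation}
They are not zero divisors, and $N_1=uvN_4$.

Let $D\subset C$ be the part of type $(\sigma,\tau)$ of the scheme $N_4=0$. Near $D$ we normalize the
nonvanishing entries of $Z_1$ and $Z_4$ to 1, so that the other entries are $N_1$ and $N_4$. Then
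\eqref{eq:uv} gives
\[ M_{\sigma\tau}=uN_4W_{\sigma\tau},\qquad M_{\sigma,-\tau}=uW_{\sigma,-\tau},\qquad
   W_{-\sigma,-\tau}=vN_4M_{-\sigma,-\tau} . \]
Hence $WZ_4^*$ maps $D$ to $\Lambda_{\sigma\tau}$, and $MZ_4$ maps $D$ to $\Lambda'_{\sigma\tau}$.
Moreover
\[ \pm\det M=u\,(N_4W_{\sigma\tau}M_{-\sigma,-\tau}-W_{\sigma,-\tau}M_{-\sigma,\tau}) \]
has no dual part. Cancelling $u$, we see that $W_{\sigma,-\tau}M_{-\sigma,\tau}$ has no dual part on
$D$. So both maps have the same coordinate $w$. Together they determine $z_2,z_3,z_5,z_6$, while $z_1$
and $z_4$ are constant on $D$. Therefore $w$ embeds $D$ into $\P^1$.

By Lemma~\ref{lem:lines}, $Q_1^{\sigma\tau}(w)$ and $Q_4^{\tau\sigma}(w)$ vanish on $D$. If joint 2 is
a centre, then $WZ_4^*$ takes values in $L_2$ by \eqref{eq:uv}, so $R_1^{\sigma\tau}(w)$ vanishes on
$D$. If joint 6 is a centre, the second equation in \eqref{eq:uv} shows in the same way that
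$R_4^{\tau\sigma}(w)$ vanishes on $D$. This bounds the length of $D$, which is its degree as a Cartier
divisor. Summing over $\sigma$ for fixed $\tau$ gives $n_4\le\nu_1$.
\end{proof}

Shifting indices, we have $n_i\le\nu_i$ whenever neither neighbour of joint $i$ is a centre.

\section{Linkages with Positive Genus} \label{sec:genus}

In this section we define seven families and show that they contain every linkage with a non-rational
motion. Two of the definitions need some notation.

Suppose $b_1=b_2=b_3=:b$. We set $\Delta:=f_1+f_2+f_3-f_4-f_5-f_6$ and, for signs $\tau,j,k$,
\[ E_{jk}:=\Delta+\tau b+\tau jb_4+jkb_5+kb_6-\ci(s_1+\tau s_4+js_5+ks_6). \]
From these numbers we form the two vectors
\[ V_\tau:=\Bigl(\tau E_{++}\overline{E_{--}},\ \tau E_{+-}\overline{E_{-+}},\
   \tau\sum_k(k+c_6)E_{+k}\overline{E_{-k}},\ \sum_j(j+\tau c_4)E_{j+}\overline{E_{j-}}\Bigr). \]

For a complex $2\times2$ matrix $p$, let $M_1(p):=B_1\bigl(p_{jk}(B_2)_{jk}\bigr)_{jk}B_3$, and define
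$M_4(p')$ likewise. For $p=(x_2,y_2)^T(x_3,y_3)$ this is $M_1$. Given $\gamma\in\C$, we obtain a
pencil of linear maps $\C^8\to\C^8$,
\[ \Pi_z(p,p'):=\diag(z,1)\,M_1(p)-M_4(p')^*\diag(1,\gamma z). \]

The families are the following.
\begin{description}
\item[I.] $b_1=b_2=s_2=s_5=0$, $b_4^2=b_5^2$, and
\[ r+e^2+d_4^2=r'+e'^2+d_5^2,\quad d_4^2r=d_5^2r',\quad b_4(c_4e+c_5e')=0,\quad rr'\ne0, \]
where $e:=s_4+c_3s_3$, $e':=s_6+c_6s_1$, $r:=d_3^2+(1-c_3^2)s_3^2$ and $r':=d_6^2+(1-c_6^2)s_1^2$.
\item[II.] $b_i=-b_{i+1}\ne0$, $c_i=c_{i+1}$ and $s_{i+1}=0$ for $i=1,3,5$, and $s_1+s_3+s_5=0$.
\item[III.] $b_1=b_2=b_3\ne0$, $s_2=s_3=0$, and $V_+,V_-$ are linearly dependent over $\R$.
\item[IV.] There is no centre, and for some $\gamma$ with $|\gamma|=1$ all $\Pi_z$ have rank at
most~6. If $b_2=b_5=0$, we also require that a fixed nontrivial linear combination of $\det p$ and
$\det p'$ vanishes on $\ker\Pi_z$ for almost all $z$.
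\item[V.] There is no centre, and $\nu\ge8$.
\item[VI.] The only centre is a Bennett centre at joint 2, and $\nu_1,\nu_2,\nu_3\ge2$.
\item[VII.] The only centres are Bennett centres at joints 2 and 5, and $\nu\ge4$.
\end{description}

We go through the possible positions of the centres. The first case is classical in spirit; compare
\cite{mavroidis}.

\begin{lem} \label{lem:spherical}
A linkage with a spherical centre and a motion belongs to family I.
\end{lem}

\begin{proof}
Let the axes $1,2,3$ meet in $O$. Let $v$ be the vector from $O$ to the foot of the fourth common
normal on axis 5, let $\xi:=v\cdot v$, and let $\eta$ be the component of $v$ along axis 5. Computing
through joint 4 and through joint 6, we get
\begin{align*}
  \xi&=r+e^2+d_4^2+2d_4\sqrt r\cos\psi, & \eta&=c_4e+\sqrt r\sin\phi_4\sin\psi,\\
  \xi+2s_5\eta+s_5^2&=r'+e'^2+d_5^2+2d_5\sqrt{r'}\cos\psi', &
  -\eta-s_5&=c_5e'+\sqrt{r'}\sin\phi_5\sin\psi',
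\end{align*}
where $\psi,\psi'$ differ from $\pm\theta_4,\pm\theta_6$ by constants. If one of $r,r'$ is zero, then
so is the other, because both angles vary. Then $O$ is fixed in both links at joint 5 and hence lies
on axis 5. All axes are concurrent, and $K$ has no one-dimensional component.

So $rr'\ne0$, and the two rows parametrize the same ellipse or line in the $(\xi,\eta)$-plane. The
first row gives an ellipse with axes parallel to the coordinate axes, or a line $\xi=\mathrm{const}$.
This forces $s_5=0$. The other equations follow by comparing centres and semi-axes, or the two lines.
\end{proof}

For the rest of this section, all centres are Bennett centres.

Suppose that joints 2 and 3 are centres, oriented so that $b_1=b_2=b_3=b$. Let $F:=f_1+f_2+f_3$ and
\[ H_\tau:=\bigl|[(M_4)_{\tau+}]_{F+\tau b-\ci s_1}\bigr|^2-2b^2\prod_{i=1}^3(1+\tau c_i), \]
where $|x_i|=|y_i|=1$. This is a trigonometric polynomial in $\theta_5,\theta_6$, and we regard it as
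a form of bidegree $(2,2)$ on $\P^1\times\P^1$. Expanding $M_4$ shows that its coefficients at
$z_5z_6$, $z_5/z_6$, $z_5$, $z_6$ are the entries of $V_\tau$, up to nonzero factors that do not
depend on $\tau$.

The proof of the next lemma inserts a spectral parameter, as is done for discrete pseudospherical
surfaces \cite{bobenko}, and then factors as in \cite{factor}.

\begin{lem} \label{lem:adjacent}
Let joints 2 and 3 be centres. Every configuration satisfies $H_+=H_-=0$. If it does not lie on a
curve in $K$ with constant $z_5,z_6$, then it is the only configuration with these values of
$z_5,z_6$, and the projection from $K$ to $\{H_+=H_-=0\}$ is a local isomorphism there. If a union of
motions has $n_5,n_6\ge2$, then the linkage belongs to family III.
\end{lem}

\begin{proof}
Let $A_i(t)$ arise from $A_i$ by multiplying the off-diagonal entries by $t$, and let
$J:=(1+\eps(F-3b))\diag(1+\ci\eps s_1,1-\ci\eps s_1)$. Then
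\[ Z_1M_1Z_4=J\,P(1+2\eps b),\qquad P(t):=Z_1A_1(t)Z_2A_2(t)Z_3A_3(t)Z_4 . \]
The matrix $P$ has degree at most 3 in $t$, even diagonal entries and odd off-diagonal entries. Since
$b\ne0$, there is a unique $P'$ of this shape with $M_4^*=J\,P'(1+2\eps b)$. The closure equation
becomes $P\equiv P'$.

Put $D(t):=\prod_{i=1}^3\det A_i(t)$. Both $\det P'/(N_5N_6)$ and $D$ are cubics in $t^2$. They agree
at $1+2\eps b$, that is, to first order at $t=1$. Their constant and leading coefficients differ by
$H_+/(16b^2)$ and $H_-/(16b^2)$. So $\det P'$ is proportional to $D$ if and only if $H_+=H_-=0$.

Assume this, and let $t_i:=\ci\cot(\phi_i/2)$. The kernel of $A_i(t_i)$ is spanned by $(\ci,1)^T$. By
parity, $A_3(t)Z_4$ is a right factor of $P'$ exactly if $P'(t_3)Z_4^{-1}(\ci,1)^T=0$. The same
criterion applied to the quotient gives $z_3$, and then $z_2$. What remains is the constant diagonal
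matrix $Z_1$.

Now start at a configuration. If the first quotient vanishes at $t_2$, then $z_3$ can be varied with
$z_5,z_6$ fixed. If it does not, but $P'(t_3)=0$, then $z_4$ can be varied. Otherwise the three
matrices in the criteria have rank one. Then $z_4,z_3,z_2,z_1$ are uniquely determined, and they are
regular functions on $\{H_+=H_-=0\}$ near the given point.

A general point of a motion is of the last kind. So a union of motions maps birationally onto a common
factor of $H_+$ and $H_-$. If $n_5,n_6\ge2$, this factor has bidegree at least $(2,2)$. Hence $H_+$
and $H_-$ are linearly dependent, and so are $V_+$ and $V_-$.
\end{proof}

\begin{lem} \label{lem:single}
Suppose that there is a centre, but that no two centres are adjacent or opposite. If a union of
motions has all $n_i\ge2$, then the linkage belongs to family II or VI.
\end{lem}

\begin{proof}
We may assume that joints $1,3,5$ are not centres. Lemma~\ref{lem:bonds} applied to joints $2,4,6$
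gives $\nu_1,\nu_2,\nu_3\ge2$. If there is only one centre, this is family VI.

Otherwise let joints 2 and 6 be centres, with $b_1=-b_2$ and $b_5=-b_6$. Then $R_1^{+\tau}$ and
$R_4^{\tau+}$ are linear, and $\nu_1=2$ means
\[ f_1+f_2-f_3-\tau b_3+\ci(s_1+s_3)=f_4-f_5-f_6+\tau b_4+\ci(\tau s_4-s_5) \]
for both signs $\tau$. Thus $s_4=0$, $b_3=-b_4$, $s_1+s_3+s_5=0$, and $f_3+f_4=(f_1+f_2)+(f_5+f_6)$.
So joint 4 is a centre as well, and the last equation also holds with indices shifted by 2 and by 4.
This gives $f_1+f_2=f_3+f_4=f_5+f_6=0$, and we are in family II.
\end{proof}

\begin{lem} \label{lem:opposite}
Suppose that the centres are the joints 2 and 5 and that the linkage is not in family VII. Then the
coupler curves of different motions are different, and their degrees add up to at most 4. Every
motion is rational and has only one branch at each of its real points.
\end{lem}

\begin{proof}
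Suppose that $L_2$ and $L_5^*$ lie in a hyperplane. It can be chosen real, so its equation is
$\alpha\ell_++\overline\alpha\ell_-$ with $\ell_\pm$ as in \eqref{eq:ell}. On $\Lambda_{\sigma\tau}$
exactly one of $\ell_\pm$ vanishes identically, so the hyperplane meets this line in a single point.
By Lemma~\ref{lem:lines}, $\nu_1=2$. By symmetry $\nu_3=2$, which is excluded.

So $L_2\cap L_5^*$ is a 3-space, in which $X_2\cap X_5^*$ is defined by three quadrics. By
Lemma~\ref{lem:coupling}, the motions map birationally onto different components of this intersection.
Their degrees add up to at most 4, and none is a plane curve of degree greater than 2.

Suppose that a motion is not rational or has two branches at a real point. Then its coupler curve
$\Gamma$ is not a line, conic or twisted cubic. It is therefore a quartic of arithmetic genus one, and
it is smooth at its null points.

Near a null point of $\Gamma$, write $G_2=\beta G$ with a function $\beta$ and a nowhere vanishing
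matrix $G$. Since joints 3 and 6 are not centres, $Z_1^*M_4^*=vM_1Z_4$ with a unit $v$. Putting
$\rho_1:=N_1/\beta$, we get
\[ Z_1^*G=\rho_1M_1,\qquad GZ_4=\rho_1M_4^*/v . \]
As $M_1\ne0$, the function $\rho_1$ is regular. On its zero scheme, $G$ has a zero row and a zero
column, so it lies in some $\Lambda_{\sigma\tau}\cap L_2\cap L_5^*$. Hence $\rho_1$ has at most
$2\nu_1$ zeros on $\Gamma$, counted with multiplicity. By symmetry, $\rho_3:=N_3/\beta$ has at most
$2\nu_3$ zeros. By Lemma~\ref{lem:bonds}, $N_2$ has at most $2\nu_2$ zeros. But $N(G)=\rho_1\rho_3N_2$
has 8 zeros. Thus $\nu\ge4$, a contradiction.
\end{proof}

It remains to treat linkages without a centre.

\begin{lem} \label{lem:pencil}
Suppose that there is no centre. If $z_4/z_1$ is constant on a motion with all $n_i\ge2$, then the
linkage belongs to family IV.
\end{lem}

\begin{proof}
Let $\gamma:=z_4/z_1$. Over a general value $z$ of $z_1$ there are at least two configurations, and
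they give independent vectors in $\ker\Pi_z$. This is the rank condition.

By Lemma~\ref{lem:coupling}(a), the two summands of $\Pi_z$ are injective in $p$ and $p'$ for every
$z\in\P^1$. At $z=0$ their images meet in the matrices supported at one position. So the general
kernel has dimension exactly 2. The kernel of $\Pi\colon\mathcal O^8\to\mathcal O(1)^8$ is therefore a
subbundle $\mathcal K$ of rank 2, say of degree $-k$. The image of $\Pi$ has rank 6 and degree $k$.
The first summand of $\Pi$ embeds $\mathcal K$ as a subbundle of $\mathcal O(1)^8$. A direct
computation gives
\begin{equation} \label{eq:study}
  \text{dual part of }\det M_1(p)=-b_2\sin^2\phi_2\,\det p .
\end{equation}

Now let $b_2=b_5=0$. By \eqref{eq:study}, the images of both summands are isotropic for the Study
form. Both contain $\mathcal K$, so the image of $\Pi$ lies in $\mathcal K^\perp$. This is the kernel
of $\mathcal O(1)^8\to\mathcal K^\vee(2)$, which has rank 6 and degree $4-k$. Hence $k\le2$.

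The hyperplane class $h$ of the ruled surface $\P(\mathcal K)$ has $h^2=k$. The motion is a curve on
this surface of degree $n_2+n_3\ge4$, on which $\det p$ and $\det p'$ vanish. Choose a nontrivial
combination of the two that also vanishes at a general point. If it were not identically zero, its
divisor would have degree $2k$. So $k=2$, and the motion and a further curve through the general point
would together have degree greater than 4, which is impossible.
\end{proof}

\begin{lem} \label{lem:parity}
Suppose that there is no centre and that the linkage is in neither of the families IV and V. Let $C$
be the normalization of a motion with all $n_i\ge2$. Then $C$ is rational. For suitably oriented axes
there are points $P_1,P_2,P_3\in C$ and a function $u$ that is regular on $K$, such that
\[ \operatorname{div}(z_k/z_{k+3})=2(P_k-\overline{P_k}),\qquad
   \operatorname{div}(u)=\sum_{k=1}^3(P_k-\overline{P_k}) . \]
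\end{lem}

\begin{proof}
By Lemma~\ref{lem:bonds}, $N_k$ and $N_{k+3}$ have the same divisor. Among the zeros of $z_k$, let
$m_k^+$ be zeros and $m_k^-$ be poles of $z_{k+3}$, counted with multiplicity. The poles of $z_k$ are
the conjugates of its zeros. If $m_k^-=0$, then $z_{k+3}/z_k$ is constant, which is excluded by
Lemma~\ref{lem:pencil}. Reversing an axis shows that $m_k^+\ne0$ as well.

The six positive numbers $m_k^\pm$ add up to at most $\nu\le7$, so at most one of them exceeds 1. We
orient the axes so that all $m_k^-=1$, and let $P_k$ be the zero of $z_k$ that is a pole of $z_{k+3}$.
This gives the first formula. Normalize $y_i=1$ and define $u$ by $G_2=uG_5^*$. Taking determinants
gives $u^2=z_1z_2z_3/(z_4z_5z_6)$, and hence the second formula.

Choose $k$ with $m_k^+=1$. Then $z_k$ and $z_{k+3}$ have degree 2, and $z_{k+3}$ separates the two
zeros of $z_k$. So $C$ is birational to a curve of bidegree $(2,2)$ and has genus at most one.

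Suppose that the genus is one. Taking a real point as origin, we write $C=\C/\Omega$ in such a way
that conjugation on $C$ is induced by conjugation on $\C$. Each $P_k-\overline{P_k}$ is an element of
order two in the circle $\ci\R/(\Omega\cap\ci\R)$. A circle has only one such element, so the sum of
the three is not zero. This contradicts the second formula.
\end{proof}

If two centres are opposite and no two are adjacent, then there are exactly two centres. So
Lemmas~\ref{lem:spherical}--\ref{lem:parity} cover all cases, and we obtain the main result.

\begin{thm} \label{thm:genus}
If a closed 6R linkage without parallel adjacent axes has a motion of positive genus, then it belongs
to one of the families I--VII.
\end{thm}

\begin{rem}
Hooke's linkage is the case $b_4=0$ of family I, and family II is Wohlhart's partially symmetric
linkage \cite{wohlhart}. A general line symmetric linkage and the linkage of
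\cite[Section~4.2]{quad} lie in family IV. General members of the two new families of \cite{bonds2}
lie in family V, with $\nu=12$. General members of Dietmaier's family \cite{dietmaier} and of the
plane symmetric family lie in family VII.
\end{rem}

\section{Mobility of the Families} \label{sec:mobile}

In this section we show that the equations of the seven families imply mobility. For families V--VII
we count solutions at infinity. This idea comes from \cite{bonds2}, where 24 such solutions are
compared with the B\'ezout number 16.

Suppose that there is no spherical centre and that joints 1 and 3 are not centres, nor joints 4 and 6
if joint 5 is one. By Lemma~\ref{lem:lines}, the lines $\Lambda_{\sigma\tau}$ cut out a null subscheme
of $X_2\cap X_5^*$ of length at least $2\nu_1$. Since $G_2\equiv G_5^*$ is equivalent to
$M_6Z_3\equiv(M_3Z_6)^*$, the lines $\Lambda'_{\sigma\tau}$ give another one, of length at least
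$2\nu_3$. We call these the \emph{virtual bonds} of the pairs $1,4$ and $3,6$. They are disjoint: the
zero entries of $GB_3^*$ form exactly a row for the first, and exactly a column for the second.

If joint 6 is not a centre, the virtual bonds of the pair $2,5$ form a subscheme of length $2\nu_2$ in
$X_3\cap X_6^*$. We use two general position assumptions.
\begin{description}
\item[(G1)] The virtual bonds of the pair $2,5$ satisfy $N_1N_3N_4N_6\ne0$.
\item[(G2)] Joint 2 is a centre, and $Y:=L_2\cap X_5^*$ has finitely many null points.
\end{description}
Where $N_1N_4\ne0$, the equations $G_3\equiv G_6^*$ and $G_2\equiv G_5^*$ are equivalent. So under
(G1) and by Lemma~\ref{lem:coupling}, the third scheme also embeds into $X_2\cap X_5^*$, at points
where $GB_3^*$ has no zero entry. Then $X_2\cap X_5^*$ has a null subscheme of length at least $2\nu$.

\begin{lem} \label{lem:finite}
If there is no centre, then $X_2\cap X_5^*$ has finitely many null points.
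\end{lem}

\begin{proof}
Let $G_2\equiv G_5^*$ and $N_1=0$. Then a column of $G_5=Z_4B_4Z_5T_6$ vanishes. No column of $Z_5T_6$
vanishes, so $N_4=0$. The point therefore lies on some $\Lambda_{\sigma\tau}$, and
Lemma~\ref{lem:lines} leaves finitely many possibilities. The cases $N_3=0$, $N_4=0$ and $N_6=0$ are
symmetric. In the remaining case only $N_2$ and $N_5$ vanish, and the same argument applies to
$G_3\equiv G_6^*$.
\end{proof}

We also use the following fact \cite[Section~11.5.1]{selig}: the Segre varieties of two 3R chains have
intersection number 16 in the Study quadric. Thus a linkage without a centre is mobile as soon as
$X_2\cap X_5^*$ contains a subscheme of length 17.

\begin{thm} \label{thm:mobile}
Every closed linkage in one of the families I--IV is mobile. The same holds for family V under (G1),
and for families VI and VII under (G1) and (G2).
\end{thm}

\begin{proof}
Fix a real configuration. We may assume that no two axes coincide in it, since otherwise the linkage
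can rotate about them.

\emph{Family I.} The two rows in the proof of Lemma~\ref{lem:spherical} parametrize the same smooth
curve. Their equality is a single equation in $z_4,z_6$, so it has a curve of solutions through the
given point. If $O$ is not on axis 5, a suitable $z_5$ makes the two images of $O$ coincide, and the
three concurrent joints close the loop. If $O$ is on axis 5, the joints $1,2,3,5$ form a spherical
loop, with three equations in four unknowns.

\emph{Family II.} Let $U(a):=\diag(1+\eps a,1-\eps a)$. For $i=2,4,6$ one has
$T_i=U(\ci s_{i-1}-a_i)\,T_i^0\,U(a_i)$, where $T_i^0$ is the primal part and
$a_i=b_{i-1}(z_i-1)/(z_i+1)$. Because $s_1+s_3+s_5=0$, for general $z_2$ we can choose $z_4,z_6$ so
that all factors $U$ in \eqref{eq:closure} cancel. What is left is a spherical triangle, which can be
solved for $z_1,z_3,z_5$.

\emph{Family III.} A nontrivial combination of $H_+$ and $H_-$ is constant, and it vanishes at the
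given configuration. So $\{H_+=H_-=0\}$ has no isolated points, and Lemma~\ref{lem:adjacent} applies.

\emph{Family IV.} On a general kernel, $\det p$ and $\det p'$ are linearly dependent. This holds by
definition if $b_2=b_5=0$, and by \eqref{eq:study} otherwise. So the kernel contains a vector with $p$
and $p'$ of rank one. This gives a point of $X_2\cap X_5^*$ for almost every $z$, and
Lemma~\ref{lem:finite} applies.

\emph{Family V.} The virtual bonds and the given configuration have total length at least 17.

\emph{Families VI and VII.} By (G2), $Y$ is a proper linear section of $X_5^*$. It is a
Cohen--Macaulay curve of degree 6 or 4, respectively. Its null subscheme has length 12 or 8, so it
consists exactly of the virtual bonds. The second quadric $q$ of $X_2$ vanishes on them. Hence $q/N$
is a regular function on $Y$ and is locally constant. It vanishes at the given configuration, so
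$X_2\cap X_5^*$ contains a curve through this point. By Lemma~\ref{lem:coupling}, so does $K$.
\end{proof}

\begin{rem}
It matters that the linkage is closed. The parameters of the immobile component found in
\cite[Section~4.1.3]{quad} satisfy the equations of family VII, and the count above then leaves no
room for any configuration. Dietmaier's linkage violates (G2). It is mobile because $L_2\cap L_5^*$
has dimension at least 4 \cite{bonds2}.
\end{rem}

\begin{example} \label{ex:chains}
Join two chains of three links, each with a common Bennett ratio: $b_1=b_2=b_3=b\ne0$,
$b_4=b_5=b_6=b'$ and $s_2=s_3=s_5=s_6=0$. If
\[ s_1+s_4=0,\qquad b\,(1+c_1+c_2+c_3)=b'(1+c_4+c_5+c_6), \]
then for $\tau=+$ all $E_{jk}$ except $E_{++}$ vanish. So $V_+=0$, and the linkage is mobile whenever
it can be closed. For instance, take zero offsets and
\[ b=-\tfrac72,\qquad b'=1,\qquad (c_1,\dots,c_6)=(-\tfrac67,-\tfrac37,0,0,0,0). \]
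Then $H_+$ vanishes identically, and $H_-=0$ is the curve
\[ |9(1+z_5)z_6+9-5z_5|^2=520 . \]
Its projection to $z_5$ is branched at the four points with $49\cos^2\theta_5-36\cos\theta_5=4$, so it
has genus one. It has real points for all $\theta_5$ near $\pi/2$. They extend to real configurations:
the entries of $P'(t_3)$ in the proof of Lemma~\ref{lem:adjacent} all have the same modulus, and
likewise for the quotients.
\end{example}

\section{Linkages with Zero Offsets} \label{sec:zero}

In this section we assume $s_1=\dots=s_6=0$. We first extend the classification to rational motions
and then simplify the equations of several families.

All $B_i$ now commute with $\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$. Hence the
involution $\iota\colon z_i\mapsto1/z_i$ preserves $K$. Its fixed points are the \emph{flat}
configurations, in which all common normals lie on one line. Up to a common change of sign, they
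correspond to the choices of signs $\varepsilon_i$ with
\[ \varepsilon_1\phi_1+\dots+\varepsilon_6\phi_6\in2\pi\Z,\qquad
   \varepsilon_1d_1+\dots+\varepsilon_6d_6=0 . \]
We need one more family.
\begin{description}
\item[VIII.] All offsets are zero, there is no spherical centre, there are two flat configurations,
and one of the following holds:
\begin{enumerate}
\item[(a)] two centres are adjacent or opposite;
\item[(b)] joint 2 is a centre, joints $1,3,5$ are not, and $\nu_1,\nu_3\ge1$;
\item[(c)] there is no centre, and $\nu\ge4$.
\end{enumerate}
\end{description}

\begin{thm} \label{thm:zero}
Let $C$ be a motion, of any genus, of a closed 6R linkage with zero offsets and without parallel
adjacent axes. Then one of the following holds.
\begin{enumerate}
\item The linkage belongs to one of the families I--VIII.
\item There is no centre, and the coupler curve is a twisted cubic with all $n_i=1$.
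\item The centres are the joints 2 and 5, and the coupler curve is a line or a conic.
\end{enumerate}
Conversely, a linkage in family VIII with a real configuration that is not flat is mobile. Here we
assume (G2) in case (b) and (G1) in case (c).
\end{thm}

\begin{proof}
Suppose that the linkage is in none of the families I--VII. Then it has no spherical centre, and $C$
is rational by Theorem~\ref{thm:genus}.

Case 1: $\iota C\ne C$. The union $C\cup\iota C$ has all $n_i\ge2$. By Lemmas~\ref{lem:adjacent} and
\ref{lem:single}, there are either no centres or exactly two opposite ones. In the first situation,
Lemma~\ref{lem:bonds} gives $2(n_1+n_2+n_3)\le\nu\le7$ for the degrees on $C$, which is alternative~2.
In the second, Lemma~\ref{lem:opposite} gives alternative~3.

Case 2: $\iota C=C$. Choose a coordinate $t$ on the normalization such that $\iota$ acts by
$t\mapsto-t$. The points $t=0$ and $t=\infty$ give flat configurations. Suppose that these coincide.
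Then $C$ has two branches at a real point, and all $n_i\ge2$. By
Lemmas~\ref{lem:adjacent}--\ref{lem:opposite} there is no centre, so Lemma~\ref{lem:parity} applies.
The involution inverts $z_k/z_{k+3}$ and therefore exchanges $P_k$ and $\overline{P_k}$. So $u$ is a
constant multiple of $\prod_{k=1}^3(t-p_k)/(t+p_k)$, where $p_k:=t(P_k)$. It follows that
$u(0)=-u(\infty)\ne0$, which is impossible for a function on $K$.

So there are two flat configurations. If there is a centre, then (a) or (b) holds, the latter by
Lemma~\ref{lem:bonds}. If there is none, then $n_1+n_2+n_3\le\nu$ gives (c) or alternative~2.

For the converse, suppose that $K$ is finite. In a flat configuration all axes meet one line at right
angles. Their Pl\"ucker vectors then span at most four dimensions, so the tangent space of $K$ has
dimension at least 2. As $K$ is locally a complete intersection, the point has multiplicity at
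least~4. The three given configurations thus have total multiplicity at least 9.

In case (a), they correspond to isolated intersections of two curves of bidegree $(2,2)$
(Lemma~\ref{lem:adjacent}) or of three quadrics in $L_2\cap L_5^*$ (Lemma~\ref{lem:coupling}). There
are at most 8 of these. In case (c), the virtual bonds raise the length to 17.

In case (b), the second quadric of $X_2$ meets the sextic $Y$ in the three configurations and in four
virtual bonds. Since $13>12$, it contains some components of $Y$. These do not pass through the three
configurations, so the other components have degree at least 5. Hence the quadric contains exactly one
component, and this is a line. The line is real, and its real points are configurations by
Lemma~\ref{lem:coupling}. This contradicts the finiteness of $K$.
\end{proof}

\begin{rem}
In alternative~2, the two halves of the loop are factorizations of one cubic motion polynomial, as in
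\cite{factor}. Alternative~3 is the situation of Waldron's double Bennett hybrid and of Wohlhart's
double Goldberg linkage; see \cite{survey}.
\end{rem}

With zero offsets the quad polynomials are $Q_k^{\sigma\tau}=(w-f_k+f_{k+2})^2-\lambda_{k+1}^{\pm}$
for $\sigma\tau=\pm$, where
\[ \lambda_i^\pm:=b_{i-1}^2+b_{i+1}^2\pm2c_ib_{i-1}b_{i+1}-d_i^2 . \]
Put $\delta_k:=f_k-f_{k+2}-f_{k+3}+f_{k+5}$, so that $\delta_2=\delta_1+\delta_3$. The resultants in
the definition of the families now factor, and only short equations remain.

\begin{thm} \label{thm:equations}
Let all offsets be zero and all $b_i$ be nonzero.
\begin{enumerate}
\item The condition on $V_\pm$ in family III says that the following matrix has rank at most one:
\[ \begin{pmatrix}
 bb_5-b_4b_6 & 2b\Delta & (b_6^2-b_5^2)b_4 & (b_4^2-b_5^2)b_6\\
 b_5\Delta & \Delta^2+b^2+b_5^2-b_4^2-b_6^2 & (b_6^2-b_5^2)b_5c_6 & (b_4^2-b_5^2)b_5c_4
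\end{pmatrix}. \]
\item In family V, either all $\delta_k$ vanish and four of the six equations
$\lambda_i^\pm=\lambda_{i+3}^\pm$ hold, or
\begin{gather*}
 f_1=f_4,\qquad f_3=f_6,\qquad \lambda_2^+=\lambda_5^+,\qquad \lambda_2^-=\lambda_5^-,\\
 b_4^2(c_3^2-c_2^2)=c_2^2(d_2^2-d_3^2),\qquad b_6^2(c_1^2-c_2^2)=c_2^2(d_2^2-d_1^2).
\end{gather*}
\item In family VI with $b_1=-b_2$, we have $b_3^2+d_5^2=b_6^2+d_4^2$ and one of
\begin{gather*}
 c_4b_3=-c_5b_6,\quad f_3+f_4=f_5+f_6,\quad \delta_2=0,\quad
   \lambda_3^\pm=\lambda_6^\pm\text{ for one sign};\\
 c_4b_3=c_5b_6,\quad c_1=c_2,\quad f_3=f_6,\quad b_2^2(c_3^2-c_4^2)=c_4^2(d_4^2-d_3^2).
\end{gather*}
\item In family VII with $b_1=-b_2$ and $b_4=-b_5$, either $\delta_2=0$ and two of the four equations
$f_3\pm b_3=f_6\pm b_6$, $\lambda_3^\pm=\lambda_6^\pm$ hold, or
\[ f_3=f_6,\qquad \delta_2^2=(b_3-b_6)^2,\qquad c_3^2b_1^2b_4^2=b_6^2(b_1^2+b_4^2-b_6^2-d_3^2). \]
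\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $(\rho_1,\dots,\rho_4)$ be the first row plus $\tau$ times the second. The entries of $V_\tau$
are $\rho_2\pm2\rho_1$, $2c_6\rho_2+4(b_6\rho_1+\rho_3)/b_5$ and
$2c_4\rho_2+4(b_4\rho_1+\rho_4)/b_5$. This is an invertible linear substitution.

We prepare the other parts. For unreduced quad polynomials, $\nu_k^\pm$ is 0 or 2 if $\delta_k=0$, and
at most 1 otherwise. Suppose that $\delta_2\ne0$ and $\nu_2=2$. Then there are $u,u',v$ with
$u+u'=\delta_2$, $\lambda_3^\pm=(u\pm v)^2$ and $\lambda_6^\pm=(u'\mp v)^2$. That is,
\begin{equation} \label{eq:B}
\begin{aligned}
  uv&=c_3b_2b_4, & u^2+v^2&=b_2^2+b_4^2-d_3^2,\\
  u'v&=-c_6b_1b_5, & u'^2+v^2&=b_1^2+b_5^2-d_6^2 .
\end{aligned}
\end{equation}
In particular $u^2-u'^2=f_3^2-f_6^2-\Sigma$, where $\Sigma:=b_1^2+b_3^2+b_5^2-b_2^2-b_4^2-b_6^2$, and
this determines $u$. If $u^2=f_3^2$ and $v^2=b_2^2b_4^2/b_3^2$, then \eqref{eq:B} gives
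$(b_2^2-b_3^2)(b_4^2-b_3^2)=0$, so joint 3 or 4 is a centre. This is excluded in families V--VII, and
so is the analogous case for $u'$. In particular, $(u,u')\ne\pm(f_3,-f_6)$.

(2) If not all $\delta_k$ vanish, then $\nu\ge8$ forces exactly one to vanish, say $\delta_1$, with
$\nu_1=4$ and $\nu_2=\nu_3=2$. From $\nu_1=4$ we get $\Sigma=f_5^2-f_2^2$ and
$f_2b_1b_3b_5=f_5b_2b_4b_6$. Put $e:=f_3-f_6=f_1-f_4$ and $g:=f_2-f_5$. Then $\delta_2=e+g$ and
$\delta_2u=eg+ef_3+gf_2$. The case $g=0$ gives $(u,u')=(f_3,-f_6)$. So $g\ne0$, and hence
$f_2f_5\ne0$. The left column of \eqref{eq:B} now yields $uf_5f_6+u'f_2f_3=0$, which factors as
\[ eg\,(f_3-f_5)(f_6-f_2)=0 . \]
If $f_3=f_5$, then $u=f_2$, $u'=-f_6$ and $v=b_1b_5/b_6$, which is excluded. The case $f_6=f_2$ is
symmetric. So $e=0$ and $u=f_2$, and the first row of \eqref{eq:B} gives the equation with $b_4$. The
equation with $b_6$ follows in the same way from $\nu_3=2$.

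(3) Put $U:=f_3+f_4-f_6-f_1-f_2$ and $U':=f_5+f_6-f_3-f_1-f_2$. By \eqref{eq:root2} and
\eqref{eq:root3}, $\nu_1=\nu_3=2$ means $(U\pm b_3)^2=\lambda_5^\pm$ and
$(U'\pm b_6)^2=\lambda_4^\pm$. Equivalently,
\[ Ub_3=c_5b_4b_6,\quad U'b_6=c_4b_3b_5,\quad U^2=f_5^2-\Sigma,\quad U'^2=f_4^2+\Sigma . \]
So $(U,U')$ is $\pm(f_4,f_5)$ or $\pm(f_5,f_4)$. If it is $\pm(f_5,f_4)\ne(0,0)$, then $\Sigma=0$ and
$b_3b_5=\pm b_4b_6$, so joint 4 or 5 is a centre, which is excluded. The value $-(f_4,f_5)$ gives the
first system. There remains $(U,U')=(f_4,f_5)$ with $f_4+f_5\ne0$. Then $f_1+f_2=0$, $f_3=f_6$ and
$\delta_2=-f_4-f_5\ne0$. We find $u=-f_4$, and \eqref{eq:B} gives the second system.

(4) Let $\mu_\pm:=f_3-f_6\pm(b_3-b_6)$. Then $\nu_1$ counts the signs with $\mu_\pm=\delta_2$, and
$\nu_3$ counts those with $\mu_\pm=-\delta_2$. This settles the case $\delta_2=0$. Otherwise $\nu\ge4$
forces $\nu_2=2$ and $\mu_+^2=\mu_-^2=\delta_2^2$, so $b_3=b_6$ or $f_3=f_6$. The first possibility
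gives $(u,u')=\pm(f_3,-f_6)$. The second gives $u=\pm b_6$, and \eqref{eq:B} yields the last equation.
\end{proof}

\begin{example}
For $b_1=b_2=b_3=b$ and $b_4=b_5=b_6=-b$, the matrix in Theorem~\ref{thm:equations} has rank one for
every value of $\Delta$. So a closed 6R linkage with zero offsets is mobile, whatever its twist
angles, as soon as its six Bennett ratios have the same absolute value and a negative product.
\end{example}

\begin{thebibliography}{99}

\bibitem{bobenko} A.~Bobenko and U.~Pinkall. Discrete surfaces with constant negative Gaussian
curvature and the Hirota equation. \emph{J. Differential Geom.} 43 (1996), 527--611.

\bibitem{bricard} R.~Bricard. M\'emoire sur la th\'eorie de l'octa\`edre articul\'e.
\emph{J. Math. Pures Appl.} (5) 3 (1897), 113--148.

\bibitem{delassus} E.~Delassus. Les cha\^{\i}nes articul\'ees ferm\'ees et d\'eformables \`a quatre
membres. \emph{Bull. Sci. Math.} 46 (1922), 283--304.

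\bibitem{dietmaier} P.~Dietmaier. \emph{Einfach \"ubergeschlossene Mechanismen mit Drehgelenken}.
Habilitation thesis, Graz University of Technology, 1995.

\bibitem{bonds2} G.~Heged\"us, Z.~Li, J.~Schicho and H.-P.~Schr\"ocker. The theory of bonds II: Closed
6R linkages with maximal genus. \emph{J. Symbolic Comput.} 68 (2015), 167--180. arXiv:1309.6558.

\bibitem{factor} G.~Heged\"us, J.~Schicho and H.-P.~Schr\"ocker. Factorization of rational curves in
the Study quadric. \emph{Mech. Mach. Theory} 69 (2013), 142--152.

\bibitem{bonds1} G.~Heged\"us, J.~Schicho and H.-P.~Schr\"ocker. The theory of bonds: A new method for
the analysis of linkages. \emph{Mech. Mach. Theory} 70 (2013), 407--424.

\bibitem{karger} A.~Karger. Classification of 5R closed kinematic chains with self mobility.
\emph{Mech. Mach. Theory} 33 (1998), 213--222.

\bibitem{quad} Z.~Li and J.~Schicho. A technique for deriving equational conditions on the
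Denavit--Hartenberg parameters of 6R linkages that are necessary for movability.
\emph{Mech. Mach. Theory} 94 (2015), 1--8. arXiv:1402.5761.

\bibitem{survey} Z.~Li, J.~Schicho and H.-P.~Schr\"ocker. A survey on the theory of bonds.
arXiv:1808.03138.

\bibitem{mair} A.~Mair, Z.~Li, H.-P.~Schr\"ocker and J.~Siegele. Characterization and kinematic
equivalence of Bennett 5-spaces. arXiv:2611.35744.

\bibitem{mavroidis} C.~Mavroidis and B.~Roth. New and revised overconstrained mechanisms.
\emph{J. Mech. Design} 117 (1995), 75--82.

\bibitem{selig} J.~M.~Selig. \emph{Geometric Fundamentals of Robotics}. Second edition, Springer, 2005.

\bibitem{seligli} J.~M.~Selig and Z.~Li. Double Bennett mechanisms with assembly modes of different
dimensions. In \emph{4th International Conference on Reconfigurable Mechanisms and Robots}, IEEE, 2018.

\bibitem{wohlhart} K.~Wohlhart. A new 6R space mechanism. In \emph{Proceedings of the 7th World
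Congress on the Theory of Machines and Mechanisms}, Sevilla, 1987.

\end{thebibliography}

\end{document}
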